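\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cvd}{\quad\mathop{\longrightarrow}^{(d)}_{n\to\infty}\quad}

\title{Additive parameters of large decorated planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

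\begin{document}
\maketitle

\begin{abstract}
\small{We consider random planar maps weighted by their spanning trees, and uniform plane bipolar orientations. We prove that every graph parameter which is additive over connected components, and changes little when an edge is deleted, is asymptotically normal, with a polynomial rate. No locality is required: the result covers subgraph counts, the independence number, the logarithm of the number of spanning trees, the Potts free energy and linear spectral statistics. Along the exploration of the map, the fluctuations are the sum of a linear function of the coding excursion and an independent Brownian motion. We also obtain the asymptotic normality of consecutive patterns in Baxter permutations. All these results come from one theorem on matings of trees driven by a centered planar walk with exponential moments.}
\end{abstract}

\section{Introduction}

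The scaling limits and the local limits of planar maps carrying a model of statistical mechanics have been studied in great detail. This paper deals with another aspect of these maps: the fluctuations of quantities to which every part of the map contributes.

\paragraph*{Motivations.} For conditioned Galton--Watson trees, such fluctuations are well understood. Janson \cite{Jan16} proved a central limit theorem for a large family of additive functionals. Extending work of Labarbe \& Marckert \cite{LM07}, Th\'evenin \cite{The18} followed the number of vertices of given outdegree along the exploration of the tree. He found that its fluctuations split into a multiple of the excursion coding the tree and an independent Brownian motion.

For maps without decoration, asymptotic normality was obtained by Gao \& Wormald \cite{GW04} for submaps that cannot overlap, and by Drmota \& Panagiotou \cite{DP13} for vertices of given degree. Drmota \& Stufler \cite{DS20} raised the problem for general patterns. For uniform maps it was solved by Drmota, Hainzl \& Wormald \cite{DHW25} and Hainzl \cite{Hai26}; see \cite{DH26,DS26} for other families. These works concern patterns of bounded size, and rest on exact enumeration or on equations with one catalytic variable. Stufler \cite{Stu19} asked whether such theorems could be derived from a more general mechanism.

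Decorated maps belong to other universality classes. They are obtained by gluing two trees together, and are coded by walks in the quadrant \cite{Mul67,Ber07,She16,KMSW19}. Their local limits are known \cite{She16,Che17,BM22}. Fluctuations are accessible for a few special quantities, such as the number of vertices, for which there are product formulas, or the degrees of a tree-weighted map, which can be read on one of the two trees. To our knowledge, it has remained open whether quantities that depend on the gluing, such as the number of triangles or the logarithm of the number of spanning trees, have Gaussian fluctuations. We show that they do.

\paragraph*{Asymptotic normality of additive parameters.} We denote by $\cM_n$ a random map with $n$ edges, drawn from one of the following two models.
\begin{itemize}
\item[(T)] $\cM_n$ is a rooted planar map, chosen with probability proportional to its number of spanning trees.
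\item[(B)] $\cM_n$ is a uniform plane bipolar orientation, that is, a planar map with an acyclic orientation whose only source and only sink lie on the outer face.
\end{itemize}
Graphs are finite and may have loops and multiple edges. We write $\Delta(G)$ for the maximal degree of $G$, and $|G|$ for its total number of vertices and edges. A real graph parameter $f$ is \emph{admissible} if $f(G\sqcup G')=f(G)+f(G')$ and if, for some constant $C$,
\begin{equation}\label{eq:adm}
|f(G)-f(G-e)|\le C\,\big(\Delta(G)+\log|G|\big)^C\qquad\text{for every graph $G$ and every edge $e$ of $G$.}
\end{equation}
Here are some examples.
\begin{itemize}
\item[--] The number of vertices of degree $k$, and the number of copies of a fixed connected graph.
\item[--] The independence number (loops being ignored), the matching number, the domination number and the size of a maximum cut.
\item[--] The Potts free energy $\log Z_{q,\beta}(G)$, where $Z_{q,\beta}$ is the sum over all $q$-colourings of the vertices of $e^{\beta\,\#\{\text{monochromatic edges}\}}$.
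\item[--] The sum $\sum_i\psi(\lambda_i)$ over the eigenvalues of the adjacency matrix or of the Laplacian, for $\psi$ of bounded variation. Here \eqref{eq:adm} follows from interlacing.
\item[--] $\log\tau(G)$, where $\tau$ counts the maximal spanning forests. Exchanging $e$ with another edge of a fixed cycle through $e$, when there is one, gives $\tau(G-e)\le\tau(G)\le|G|\,\tau(G-e)$.
\end{itemize}

\begin{thm}\label{thm:maps}
There exists $\delta>0$ such that, in each of the models (T) and (B) and for every admissible $f$, the following assertions hold for some $\mu_f\in\R$ and $\sigma_f\ge0$.
\begin{itemize}
\item[(i)] $\E f(\cM_n)=\mu_fn+O(n^{1/2-\delta})$ and $\Var f(\cM_n)=\sigma_f^2n+O(n^{1-\delta})$.
\item[(ii)] We have
\[
\frac{f(\cM_n)-\mu_fn}{\sqrt n}\cvd\cN(0,\sigma_f^2),
\]
with convergence of all moments. Finitely many admissible parameters converge jointly to a Gaussian vector. If $\sigma_f>0$, the Kolmogorov distance between the two sides is $O(n^{-\delta})$.
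\item[(iii)] $\sigma_f>0$ when $f$ is the number of vertices of degree $k\ge2$, the independence number, the matching number, $\log\tau$, or $\log Z_{q,\beta}$ with $q\ge2$ and $\beta\ge0$.
\end{itemize}
\end{thm}

The variance may vanish, as it does for the number of edges. A general criterion for $\sigma_f>0$ is given in Proposition \ref{prop:positive}. The constants $\mu_f$ and $\sigma_f$ are defined as limits, and we do not compute them.

\paragraph*{Evolution along the exploration.} The map $\cM_n$ is coded by a walk $(S_t)_{0\le t\le N}$ in the quadrant, with $N=2n$ in model (T) and $N=n+1$ in model (B); see Section \ref{sec:background}. It is known that $(S_{\lfloor Nt\rfloor}/\sqrt n)_{0\le t\le1}$ converges in distribution to a Brownian excursion $\e$ in the quadrant (see \cite{DW20,KMSW19,BM22}). Let $\cM_n(t)$ be the graph built by the first $\lfloor Nt\rfloor$ steps.

\begin{thm}\label{thm:process}
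In each model and for every admissible $f$, there exists $\theta_f\in\R^2$ such that
\[
\left(\frac{S_{\lfloor Nt\rfloor}}{\sqrt n},\ \frac{f(\cM_n(t))-\mu_fnt}{\sqrt n}\right)_{0\le t\le1}\cvd\big(\e_t,\ \theta_f\cdot\e_t+\sigma_fB_t\big)_{0\le t\le1}
\]
in $\D([0,1],\R^3)$, where $B$ is a standard Brownian motion independent of $\e$.
\end{thm}

This is the analogue for decorated maps of \cite[Theorem 1.1]{The18}. Taking $t=1$ shows that the fluctuations of $f(\cM_n)$ are asymptotically independent of the two rescaled trees.

\paragraph*{Consecutive patterns in Baxter permutations.} A permutation $\omega$ is Baxter if there are no $i<j<k$ with $\omega(j+1)<\omega(i)<\omega(k)<\omega(j)$ or $\omega(j)<\omega(k)<\omega(i)<\omega(j+1)$. Let $\mathrm{occ}(\pi,\omega)$ be the number of intervals of positions on which the values of $\omega$ have the relative order $\pi$. Borga \& Maazoun \cite{BM22} proved a law of large numbers for these counts in a uniform Baxter permutation. Borga \cite{Bor21} proved a central limit theorem for families of permutations described by generating trees with one-dimensional labels, whereas the Baxter family has two-dimensional labels. For descents, asymptotic normality can be derived from exact formulas \cite{Zha24}.

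\begin{thm}\label{thm:baxter}
Let $\omega_n$ be a uniform Baxter permutation of size $n$. For every Baxter permutation $\pi$ of size at least $2$, assertions (i) and (ii) of Theorem \ref{thm:maps} hold for $\mathrm{occ}(\pi,\omega_n)$, with a positive limiting variance. The convergence holds jointly in $\pi$.
\end{thm}

We now describe the proof. Its starting point is the idea of \cite{The18}: the quantity of interest is treated as an additional coordinate of the coding walk, and a multivariate local limit theorem shows that only its regression on the walk is affected by the conditioning.

In our setting the additional coordinate is not a random walk. Two consecutive portions of length $n$ of the map are glued along an interface whose length is of order $\sqrt n$, so the defect of additivity is as large as the fluctuations. In Section \ref{sec:cut} we show that a stretch of boundary of length $L$ can be cut off from the rest of the boundary at an expected cost $O(L^{1-\delta_0})$. The existence of such shortcuts is in the spirit of the distance estimates of \cite{GHS20,DG20}, but our proof is elementary and does not use Liouville quantum gravity. In Section \ref{sec:glue} we deduce that the defect is a linear function of the lengths of the interface, up to a polynomially smaller error. It can therefore be compensated by a boundary term. The conditioning is treated in Section \ref{sec:cond}, where we only use that it has polynomial probability. The three theorems above are derived in Section \ref{sec:appli}.

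\section{Background on maps and their codings}\label{sec:background}

We first set up a framework containing both models, and state the general theorem.

\paragraph{Words and tiles.} Throughout the paper, $\nu$ is a centered probability measure on $\Z^2$ with an invertible covariance matrix $\Sigma$ and a finite exponential moment. The points of its support are called \emph{letters}. For a word $w$, we write $|w|$ for its length and $S(w)$ for the sum of its letters. A word is an \emph{excursion} if its partial sums lie in $\Z_+^2$ and $S(w)=0$.

Under $\P$, the letters $(a_t)_{t\in\Z}$ are i.i.d.\ with law $\nu$. We set $w_{s,t}=a_{s+1}\cdots a_t$, $w_t=w_{0,t}$ and $S_t=S(w_t)$. Let $\cE_n$ be the event that $w_n$ is an excursion, and $\P_n=\P(\,\cdot\mid\cE_n)$.

The \emph{tile} of a letter $a=(a^1,a^2)$ has the following \emph{ports}: an entrance, an exit and, for $i=1,2$, an ordered list of $|a^i|$ ports on side $i$. The latter are \emph{opening} if $a^i>0$ and \emph{closing} if $a^i<0$. An \emph{assembly} is a finite family of tiles together with disjoint pairs of ports, called \emph{links}. A port which belongs to no link is a \emph{leg}. A sub-assembly consists of some of the tiles and some of the links between them.

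The assembly $\Gamma(w)$ of a word $w$ has one tile per letter. The exit of each tile is linked to the entrance of the next one. On each side, the ports are read from left to right and matched like parentheses. If $u$ is a factor of $w$, then $\Gamma(u)$ is a sub-assembly of $\Gamma(w)$.

Let $\ell^i(w)$ and $r^i(w)$ be the numbers of closing and opening legs of $\Gamma(w)$ on side $i$. Thus $\ell^i(w_t)=-\min_{0\le s\le t}S^i_s$ and $r^i(w_t)=S_t^i+\ell^i(w_t)$. In $\Gamma(uv)$, the number of links between $u$ and $v$ on side $i$ is $b^i(u,v)=\min(r^i(u),\ell^i(v))$, and
\begin{equation}\label{eq:ell}
\ell^i(uv)=\ell^i(u)+\ell^i(v)-b^i(u,v).
\end{equation}

\paragraph{Regular functionals.} We use a version of the notation of \cite{EKY13}. If $X$ is a random variable depending on $n$, and possibly on other indices, and if $b=b(n)>0$, we write $X\prec b$ when
\[
\|X\|_p\le C_{p,\eps}\,n^\eps\,b\qquad\text{for all $p\ge1$ and $\eps>0$,}
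\]
uniformly in the other indices.

\begin{defi}
A \emph{functional} is a real function $F$ on assemblies which is invariant under relabelling of the tiles and additive under disjoint unions. We write $F(w)=F(\Gamma(w))$. Let $D(w)$ be the smallest number $D\ge1$ such that $|F|\le D$ on each single tile of $w$, and such that deleting one link from any sub-assembly of $\Gamma(w)$ changes $F$ by at most $D$. We say that $F$ is \emph{regular} if $D(w_n)\prec1$.
\end{defi}

Regular functionals form a vector space, and $D(u)\le D(w)$ when $u$ is a factor of $w$.

\begin{thm}\label{thm:general}
There exists $\delta>0$, depending only on $\nu$, such that for every regular functional $F$ there are $\mu\in\R$, $\theta\in\R^2$ and $\sigma\ge0$ with the following properties. Fix $A>0$ and let $n\to\infty$ along integers such that $\P(\cE_n)\ge n^{-A}$. Then, under $\P_n$:
\begin{itemize}
\item[(i)] $F(w_n)$ has mean $\mu n+O(n^{1/2-\delta})$ and variance $\sigma^2n+O(n^{1-\delta})$. The variable $(F(w_n)-\mu n)/\sqrt n$ converges to $\cN(0,\sigma^2)$ in distribution and with all moments. If $\sigma>0$, the Kolmogorov distance is $O(n^{-\delta})$.
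\item[(ii)] If $(S_{\lfloor nt\rfloor}/\sqrt n)_{0\le t\le1}$ converges in distribution to a continuous process $\e$, then jointly
\[
\left(\frac{F(w_{\lfloor nt\rfloor})-\mu nt}{\sqrt n}\right)_{0\le t\le1}\cvd(\theta\cdot\e_t+\sigma B_t)_{0\le t\le1},
\]
where $B$ is a standard Brownian motion independent of $\e$.
\end{itemize}
\end{thm}

\paragraph{The two bijections.} Suppose that each letter $a$ comes with a graph $G_a$, and that each port of its tile points to an ordered pair of vertices of $G_a$. A port pointing to a single vertex $x$ is regarded as pointing to $(x,x)$. For an assembly $\Gamma$, let $G(\Gamma)$ be the disjoint union of the graphs of its tiles, in which the two pairs are identified, coordinate by coordinate, for every link. We write $G(w)=G(\Gamma(w))$.

\emph{Model (T).} Go around a spanning tree of a rooted map. Record $(1,0)$ and $(-1,0)$ at the first and second traversals of a tree edge, and $(0,1)$ and $(0,-1)$ at the first and second encounters of any other edge. This is a bijection between tree-rooted maps with $n$ edges and excursions of length $2n$ on these four letters. Their number is the product $\mathrm{Cat}_n\mathrm{Cat}_{n+1}$ of two Catalan numbers \cite{Mul67,Ber07}. We take $\nu$ uniform, so that $\P(\cE_{2n})$ is of order $n^{-3}$. The tiles are as follows.
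\begin{center}
\begin{tabular}{c|c|c|c|c|c}
letter & vertices & edge & entrance & exit & side port\\\hline
$(1,0)$ & $x,y$ & $xy$ & $x$ & $y$ & $x$\\
$(-1,0)$ & $x,y$ & none & $x$ & $y$ & $y$\\
$(0,1)$ & $x,y$ & $xy$ & $x$ & $x$ & $y$\\
$(0,-1)$ & $x$ & none & $x$ & $x$ & $x$
\end{tabular}
\end{center}
Under $\P_{2n}$, the graph $G(w_{2n})$ is distributed as the underlying graph of $\cM_n$.

\emph{Model (B).} The letters are $(1,-1)$ and $(-i,j)$ for $i,j\ge0$. The procedure of Kenyon, Miller, Sheffield \& Wilson \cite{KMSW19} builds a bipolar orientation from west to east, starting from one edge $e_0$. At any time, the east boundary is a directed path made of some edges already built, the \emph{active} edge, and some missing edges above it. The letter $(1,-1)$ builds the lowest missing edge, which becomes active. The letter $(-i,j)$ glues a face whose west side consists of the active edge and the $i$ edges below it. Its east side has $j+1$ edges: the lowest one is built and becomes active, and the others are missing. If the boundary is too short for a step, it is first extended by new vertices. Two existing vertices are never identified.

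Excursions of length $n+1$ correspond bijectively to bipolar orientations with $n$ edges, completed by one edge from source to sink on each side. We take $\nu(a)=2^{a^1-a^2-3}$, which is a centered probability measure. Every excursion of length $n+1$ then has probability $8^{-n-1}$. Their number is the $n$-th Baxter number, so $\P(\cE_{n+1})$ is of order $n^{-4}$ \cite{BBF10,CGHK78}. The tiles are as follows.
\begin{itemize}
\item[--] For $(1,-1)$, there are three vertices $x,y,z$ and one edge $yz$. The entrance and the opening port point to $(x,y)$. The exit and the closing port point to $(y,z)$.
\item[--] For $(-i,j)$, the vertices are $x_0,\dots,x_{i+1}$ and $y_0,\dots,y_{j+1}$, with $x_0=y_0$ and $x_{i+1}=y_{j+1}$, and there is one edge $y_0y_1$. The entrance points to $(x_i,x_{i+1})$ and the exit to $(y_0,y_1)$. The closing ports point, in order, to $(x_{i-1},x_i),\dots,(x_0,x_1)$, and the opening ports to $(y_j,y_{j+1}),\dots,(y_1,y_2)$.
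\end{itemize}
Then $G(w)$ is the graph built by the procedure, without $e_0$. Under $\P_{n+1}$, the graph $G(w_{n+1})$ is distributed as $\cM_n$ with one additional edge between its poles. In both models, we set $\cM_n(t)=G(w_{\lfloor Nt\rfloor})$.

\paragraph{Probabilistic tools.} Constants $C$ and $c$ are positive and may change from line to line. The relation $\prec$ is compatible with sums, products, conditional expectations, and maxima over polynomially many indices. If $X\prec b$, then $\P(|X|>n^\eps b)$ decays faster than any power of $n$. We use two further properties.
\begin{itemize}
\item[(P1)] If $X\prec b$ under $\P$, then $X\prec b$ under $\P(\,\cdot\mid E)$ whenever $\P(E)\ge n^{-A}$. Indeed, for $q\ge p$, the conditional $L^p$ norm is at most $n^{A/q}\|X\|_q$.
\item[(P2)] Let $X_1,X_2,\dots$ be i.i.d.\ and centered with $X_1\prec b$. Let $J\prec j_0$ be any random integer, where $1\le j_0\le n$. Then $\max_{j\le J}|X_1+\dots+X_j|\prec b\sqrt{j_0}$. Indeed, the Doob and Marcinkiewicz--Zygmund inequalities, applied on dyadic ranges of $j$, give $\|\sup_jj^{-1/2-\eps}|X_1+\dots+X_j|\|_p\le C\|X_1\|_p$ for $p\ge2$.
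\end{itemize}

We also need classical facts on the walk (see \cite{Fel71,LL10}). For $t,R\ge1$ and $x\in\R$,
\begin{equation}\label{eq:walk}
\begin{gathered}
\big\|\max_{s\le t}|S_s|\big\|_p\le C_p\sqrt t,\qquad\E\min(\ell^i(w_t),\sqrt t)\ge c\sqrt t,\\
\P(\ell^i(w_t)\le R)\le CR/\sqrt t,\qquad\P(|S_t^i-x|\le R)\le CR/\sqrt t.
\end{gathered}
\end{equation}
The values taken by $t\mapsto\ell^i(w_t)$ form a renewal process, whose increments are the descending ladder heights of $S^i$. These have an exponential tail: by duality, the expected number of visits of $S^i$ to a level $y\ge0$ before it becomes negative is bounded in $y$. Consequently, the overshoot of $S^i$ below a given level is bounded in $L^2$, uniformly in the level. Kendall's theorem \cite[Theorem 15.1.1]{MT09} states that the increments of an aperiodic renewal process have an exponential tail if and only if its renewal sequence converges geometrically fast to a positive limit.

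The last tool is the multivariate local limit theorem, with its error term \cite[Theorem 22.1]{BR76}.

\begin{thm}\label{thm:llt}
Let $\Lambda$ be the lattice generated by the differences of letters, and let $a$ be a letter. There is a multiple $\varphi$ of a centered Gaussian density such that, uniformly in $x\in ta+\Lambda$,
\[
p_t(x):=\P(S_t=x)=t^{-1}\varphi(x/\sqrt t)+O(t^{-3/2}).
\]
\end{thm}

\section{Cutting off one side of the boundary}\label{sec:cut}

The side legs of $\Gamma(w)$ fall into four classes. Class $1$ consists of the closing legs on side $1$, class $2$ of the opening legs on side $1$, and classes $3$ and $4$ are defined likewise on side $2$. Let $\partial_j(w)$ be the number of legs of class $j$. The \emph{$j$-cost} of a set $U$ of tiles is the total number of
\begin{itemize}
\item[--] links with exactly one end in $U$,
\item[--] legs of class $j$ on tiles outside $U$,
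\item[--] other legs, including the first entrance and the last exit, on tiles of $U$.
\end{itemize}
Let $\kappa_j(w)$ be the minimal $j$-cost. The choice $U=\emptyset$ gives $\kappa_j\le\partial_j$, and the aim of this section is to gain a power on this bound.

The four classes are permuted by exchanging the coordinates, and by reversing the word while changing the signs of its letters. Both operations preserve our assumptions on $\nu$. Every statement about class $1$ thus has a counterpart for the other classes, in which the word is read backwards for classes $2$ and $4$. Stopping times are allowed to depend on extra randomness independent of $(a_t)_{t\ge1}$.

\begin{prop}\label{prop:cut}
There exist $\delta_0\in(0,1/2]$ and $C$ such that, for every almost surely finite stopping time $\zeta$ with $L:=\E\,\partial_1(w_\zeta)\in[1,\infty)$,
\[
\E\,\kappa_1(w_\zeta)\le CL^{1-\delta_0}.
\]
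\end{prop}

\subsection{Three inequalities}

\begin{lem}\label{lem:ineq}
For all words $u,v,w$:
\begin{itemize}
\item[(i)] $\kappa_1(w)\le\kappa_2(w)+\kappa_3(w)+\kappa_4(w)+2$;
\item[(ii)] $\kappa_1(uv)\le\kappa_1(u)+\kappa_1(v)$ if $r^1(u)=0$;
\item[(iii)] $\kappa_1(uv)\le\kappa_1(u)+\partial_1(uv)-\partial_1(u)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take optimal sets $U_2,U_3,U_4$ and let $U$ be the complement of their union. A link with exactly one end in $U$ has exactly one end in some $U_j$. A leg of class $1$ outside $U$ lies on some $U_j$. A leg of class $j\ne1$ on $U$ lies outside $U_j$. Hence every object counted in the $1$-cost of $U$ is counted in the $j$-cost of some $U_j$, except possibly the first entrance and the last exit.

For (ii), take the union of optimal sets for $u$ and $v$. The legs of class $1$ of $uv$ are those of $u$ and those of $v$. A link between $u$ and $v$ uses none of them, so it has already been paid for if it has an end in the chosen set.

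For (iii), keep an optimal set for $u$. Again the new links with an end in this set have been paid for. The only additional cost comes from the legs of class $1$ of $uv$ that lie on $v$.
\end{proof}

\subsection{A renormalization argument}

Fix $n\ge1$ and let $T$ be the first time $t\ge n$ such that $r^1(w_t)=0$. We call $w_T$ a \emph{piece of scale $n$}. The difference $\partial_1(w_T)-\partial_1(w_n)$ is an overshoot, so it is bounded in $L^2$. Set
\[
\lambda_n^{(1)}=\frac{\E\,\kappa_1(w_T)}{\E\,\partial_1(w_T)},\qquad\alpha_n^{(1)}=\big\|\max_{t\le T}\kappa_1(w_t)\big\|_2.
\]
Define the same quantities for the other classes, and let $\lambda_n$ and $\alpha_n$ be the maxima over the four classes. Considering the first letter shows that $\alpha_n\ge c$.

\begin{lem}\label{lem:linear}
For every $n\ge1$ and every almost surely finite stopping time $\zeta$,
\[
\Big\|\max_{t\le\zeta}\big(\kappa_1(w_t)-\lambda_n\partial_1(w_t)\big)_+\Big\|_2\le C\alpha_n\left(1+\frac{\E\,\partial_1(w_\zeta)}{\sqrt n}\right)^{1/2}.
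\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:cut} using Lemma \ref{lem:linear}]
A planar Brownian motion with covariance $\Sigma$ has a positive probability of following closely a segment parallel to a given half-axis. By Donsker's theorem and Fatou's lemma, it follows that $\E(\partial_j-\sum_{i\ne j}\partial_i)_+(w_N)\ge c\sqrt N$ for each $j$ and all large $N$. Together with \eqref{eq:walk}, this gives $\chi<1$ and $N_0$ such that
\begin{equation}\label{eq:chi}
\E\min\Big(\partial_j(w_N),\sum_{i\ne j}\partial_i(w_N)\Big)\le\chi\,\E\,\partial_j(w_N)\qquad(N\ge N_0,\ 1\le j\le4).
\end{equation}

Let $Q\ge\max(N_0,2)$ be an integer and $N=Qn$. The constants $C$ in the next three displays do not depend on $Q$ or $n$. Lemma \ref{lem:linear}, applied with $\zeta=N$ to each class, gives $\kappa_j(w_N)\le\lambda_n\partial_j(w_N)+R_j$ with $R_j\ge0$ and $\|R_j\|_2\le CQ^{1/4}\alpha_n$. By Lemma \ref{lem:ineq} (i),
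\[
\kappa_1(w_N)\le\lambda_n\min(\partial_1,\partial_2+\partial_3+\partial_4)(w_N)+R_1+R_2+R_3+R_4+2.
\]
By Lemma \ref{lem:ineq} (iii), completing $w_N$ into a piece of scale $N$ increases $\kappa_1$ by at most the overshoot. The mean of $\partial_1$ on this piece is at least $\E\,\partial_1(w_N)\ge c\sqrt N$. The same holds for the other classes. Writing $\bar\alpha_n=\alpha_n/\sqrt n$, we obtain from \eqref{eq:chi}
\[
\lambda_{Qn}\le\chi\lambda_n+CQ^{-1/4}\bar\alpha_n.
\]
Lemma \ref{lem:linear} and Lemma \ref{lem:ineq} (iii) also bound the maximum of $\kappa_1$ over the prefixes of the piece, whence
\[
\bar\alpha_{Qn}\le C\lambda_n+CQ^{-1/4}\bar\alpha_n.
\]

We may take the same $C\ge1$ in these two bounds. Set $\eps=(1-\chi)/(4C)$, and fix $Q$ so large that $2CQ^{-1/4}\le\eps/2$. Then
\[
\lambda_{Qn}+\eps\bar\alpha_{Qn}\le\frac{1+\chi}2\,(\lambda_n+\eps\bar\alpha_n).
\]
Therefore there is $\delta_0\in(0,1/2]$ such that $\lambda_n+\bar\alpha_n\le Cn^{-\delta_0/2}$ whenever $n$ is a power of $Q$. Choose such an $n$ with $\sqrt n\le L<\sqrt{Qn}$. Lemma \ref{lem:linear} gives $\E\,\kappa_1(w_\zeta)\le\lambda_nL+C\alpha_n\le CL^{1-\delta_0}$.
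\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Cut $a_1a_2\cdots$ into successive pieces of scale $n$, ending at times $0=T_0<T_1<\cdots$. These pieces are i.i.d. Let $k_i$ and $d_i$ be the values of $\kappa_1$ and $\partial_1$ on the $i$-th piece, and let $k_i^*$ be the maximum of $\kappa_1$ over its prefixes. A piece has no opening leg on side $1$. So for $T_{i-1}\le t\le T_i$, by Lemma \ref{lem:ineq} (ii),
\[
\kappa_1(w_t)\le k_1+\dots+k_{i-1}+k_i^*,\qquad\partial_1(w_t)\ge d_1+\dots+d_{i-1}.
\]
Let $\iota=\min\{i\ge1:T_i\ge\zeta\}$, which is a stopping time for the sequence of pieces. The maximum in the statement is at most
\begin{equation}\label{eq:twomax}
\max_{i\le\iota}\Big|\sum_{j\le i}(k_j-\lambda_n^{(1)}d_j)\Big|+\max_{i\le\iota}k_i^*.
\end{equation}
The summands are centered. Since $\|d_1\|_2\le C\E d_1$ by \eqref{eq:walk}, their $L^2$ norm is at most $\|k_1\|_2+C\E k_1\le C\alpha_n$. By Doob's inequality and Wald's identities, the $L^2$ norm of \eqref{eq:twomax} is at most $C\alpha_n\sqrt{\E\iota}$. Finally $d_1+\dots+d_{\iota-1}\le\partial_1(w_\zeta)$, so that
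\[
c\sqrt n\;\E\iota\le\E\sum_{j\le\iota}\min(d_j,\sqrt n)\le\E\,\partial_1(w_\zeta)+\sqrt n.\qedhere
\]
\end{proof}

\section{Gluing two words}\label{sec:glue}

From now on, $F$ is a regular functional and $\gamma=\delta_0/5$. The goal of this section is to show that $F$ becomes almost additive after the addition of a boundary term.

\begin{prop}\label{prop:glue}
There exist $c^1,c^2\in\R$ such that $X(w):=F(w)+c^1\ell^1(w)+c^2\ell^2(w)$ satisfies, for all $p,s,t\ge1$,
\[
\big\|X(w_{-s,t})-X(w_{-s,0})-X(w_{0,t})\big\|_p\le C_p\,(s+t)^{1/2-\gamma}.
\]
\end{prop}

\subsection{A deterministic estimate}

We call $(u,v)$ a \emph{matched pair} if $\ell^1(u)=r^1(v)=0$ and $r^1(u)=\ell^1(v)$. For such a pair, let $\Gamma_0=\Gamma(u)\sqcup\Gamma(v)$, and let $\cL$ be the set of links of $\Gamma(uv)$ between $u$ and $v$ on side $1$. We set
\[
I(u,v)=F(\Gamma_0+\cL)-F(\Gamma_0),\qquad K(u,v)=\kappa_2(u)+\kappa_1(v).
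\]
The next lemma says that the effect of adding $\cL$ depends little on what surrounds $u$ and $v$.

\begin{lem}\label{lem:local}
Let $\Gamma$ be an assembly containing $\Gamma_0$, in which the ports of $\cL$ are legs. Assume that $\Gamma+\cL$ is a sub-assembly of $\Gamma(w)$ for some word $w$. Then
\[
|F(\Gamma+\cL)-F(\Gamma)-I(u,v)|\le4D(w)K(u,v).
\]
\end{lem}

\begin{proof}
Let $U$ be the union of optimal sets for $\kappa_2(u)$ and $\kappa_1(v)$, and let $\Gamma_U$ be the sub-assembly induced by $\Gamma_0$ on $U$. A link of $\cL$ is \emph{bad} if it has an end outside $U$. A link of $\Gamma$ is \emph{bad} if it has an end in $U$ and does not belong to $\Gamma_U$. Each bad link either is a link counted in one of the two costs, or uses a leg counted in one of them. So there are at most $K(u,v)$ bad links.

Let $\cL'$ be the set of links of $\cL$ that are not bad. Once the bad links are deleted, $\Gamma$ is the disjoint union of $\Gamma_U$ and of an assembly that $\cL'$ does not touch. By additivity,
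\[
\big|F(\Gamma+\cL)-F(\Gamma)-\big(F(\Gamma_U+\cL')-F(\Gamma_U)\big)\big|\le2D(w)K(u,v).
\]
This bound also holds for $\Gamma=\Gamma_0$, and the lemma follows.
\end{proof}

\subsection{Renewals along the interface}

The sets $\{r^1(w_{-s,0}):s\ge0\}$ and $\{\ell^1(w_{0,t}):t\ge0\}$ are independent renewal processes with exponential tails. Let $0=h_0<h_1<\cdots$ be their common points. They form a renewal process whose renewal sequence is the product of the two renewal sequences. By Kendall's theorem, this product converges geometrically fast to a positive limit along the common multiples of the two periods. By the same theorem, $h_1$ has an exponential tail.

Let $s_k^-$ be the first $s$ with $r^1(w_{-s,0})=h_k$, and $s_k^+$ the first $t$ with $\ell^1(w_{0,t})=h_k$. Given $m\ge1$, define for $j\ge1$
\[
u_j=w_{-s^-_{jm},\,-s^-_{(j-1)m}},\qquad v_j=w_{s^+_{(j-1)m},\,s^+_{jm}}.
\]
The pairs $(u_j,v_j)$ are matched, and are i.i.d.\ by the strong Markov property. The opening legs of $u_j$ on side $1$ are linked precisely to the closing legs of $v_j$ on side $1$. We write $H_j=h_{jm}-h_{(j-1)m}\ge m$ for the number of these links, and we set $I_j=I(u_j,v_j)$ and $K_j=K(u_j,v_j)$.

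\begin{lem}\label{lem:renewal}
With $\prec$ understood with respect to $m$:
\begin{itemize}
\item[(i)] $H_1,I_1,K_1\prec m$ and $\E K_1\le Cm^{1-\delta_0}$;
\item[(ii)] there exists $c^1\in\R$ such that $c_m:=\E I_1/\E H_1$ satisfies $c_m-c^1\prec m^{-\delta_0}$ along the powers of $2$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:glue} using Lemma \ref{lem:renewal}]
Define $c^2$ in the same way for side $2$. Let $n=s+t$, $u=w_{-s,0}$, $v=w_{0,t}$, $b^i=b^i(u,v)$ and $D=D(w_{-n,n})\prec1$. By \eqref{eq:ell}, it is enough to prove that
\begin{equation}\label{eq:defect}
F(uv)-F(u)-F(v)-c^1b^1-c^2b^2\prec n^{1/2-\delta_0/4}.
\end{equation}
We pass from $\Gamma(u)\sqcup\Gamma(v)$ to $\Gamma(uv)$ by adding the links on side $1$, then those on side $2$, and finally the link from the exit of $u$ to the entrance of $v$. The last operation changes $F$ by at most $D$. Lemma \ref{lem:local} allows arbitrary other links to be present, so the same argument applies to both sides. We write it for side $1$.

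Let $m$ be a power of $2$ in $[n^{1/4},2n^{1/4}]$, and let $J$ be the largest integer with $h_{Jm}\le b^1$. Since $b^1\prec\sqrt n$, we have $J\prec n^{1/4}$. For $j\le J$, the words $u_j$ and $v_j$ are factors of $u$ and $v$. Add the links of these $J$ pairs, one pair at a time, and then the remaining $b^1-h_{Jm}<H_{J+1}$ links. By Lemma \ref{lem:local}, the total change of $F$ differs from $I_1+\dots+I_J$ by at most $D(4K_1+\dots+4K_J+H_{J+1})$. Hence it differs from $c^1b^1$ by at most
\[
\Big|\sum_{j\le J}(I_j-c_mH_j)\Big|+|c_m-c^1|\,b^1+4D\sum_{j\le J}K_j+(D+|c^1|)H_{J+1}.
\]
By (P2), the first term is $\prec mn^{1/8}\prec n^{3/8}$. So are $\sum_{j\le J}(K_j-\E K_1)$ and $H_{J+1}$. The quantities $|c_m-c^1|b^1$ and $J\,\E K_1$ are $\prec n^{1/2-\delta_0/4}$. Since $\delta_0\le1/2$, this proves \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
We first check that $D_m:=D(w_{-s_m^-,s_m^+})\prec1$. By Markov's inequality and \eqref{eq:walk},
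\[
\P(s_m^+>T)\le\P(h_m>mT^{1/4})+\P\big(\ell^1(w_T)\le mT^{1/4}\big)\le CmT^{-1/4},
\]
and the same bound holds for $s_m^-$. Split according to the dyadic scale of $\max(s_m^-,s_m^+)$. The regularity of $F$ and the Cauchy--Schwarz inequality give, for $0<\eps<1/8$,
\[
\E D_m^p\le C+C\sum_{T=1,2,4,\dots}T^\eps\min(1,mT^{-1/4})^{1/2}\le Cm^{4\eps}.
\]
Now $H_1=h_m\prec m$, $K_1\le2H_1$ and $|I_1|\le D_mH_1$. The time $s_m^+$ is a stopping time if the whole left half of the word is revealed at time $0$, and $\E\,\partial_1(w_{s_m^+})=m\E h_1$. Proposition \ref{prop:cut} and its counterpart for class $2$ therefore give $\E K_1\le Cm^{1-\delta_0}$. This proves (i).

For (ii), let $y_m=\E I_1$. The first pair at scale $2m$ is $(u_2u_1,v_1v_2)$. Applying Lemma \ref{lem:local} twice,
\[
|I(u_2u_1,v_1v_2)-I_1-I_2|\le4D_{2m}(K_1+K_2).
\]
Since $D_{2m}\prec1$ and $K_j\prec m$, the event $\{D_{2m}>m^\eps\}$ contributes $O(1)$ to the mean of the right-hand side. Hence $|y_{2m}-2y_m|\le Cm^{1-\delta_0+\eps}$. It follows that $y_m/m$ converges along the powers of $2$, with error $O(m^{-\delta_0+\eps})$. We conclude because $\E H_1=m\E h_1$.
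\end{proof}

\section{Asymptotic normality under the conditioned law}\label{sec:cond}

In this section we prove Theorem \ref{thm:general}. We first study the pair formed by $S$ and $X$ under $\P$, and then turn to the conditioning.

\subsection{The additional coordinate}

\begin{lem}\label{lem:moments}
There exist $\mu\in\R$, $\theta\in\R^2$ and $\sigma\ge0$ such that $Y(w):=X(w)-\mu|w|-\theta\cdot S(w)$ satisfies $\|Y(w_n)\|_p\le C_p\sqrt n$ for all $p$, and
\[
\E Y(w_n)=O(n^{1/2-\gamma}),\qquad\E[Y(w_n)S_n]=O(n^{1-\gamma}),\qquad\E Y(w_n)^2=\sigma^2n+O(n^{1-\gamma}).
\]
\end{lem}

Note that Proposition \ref{prop:glue} also holds for $Y$, since $|w|$ and $S(w)$ are additive.

\begin{proof}
Suppose that $|y_{s+t}-y_s-y_t|\le C(s+t)^\rho$ for all $s,t\ge1$, with $0<\rho<1$. Then $y_n/n$ has a finite limit $y$ \cite{Ham62}, and repeated doubling shows that $y_n=yn+O(n^\rho)$. Applied to the mean, this gives $\E X(w_n)=\mu n+O(n^{1/2-\gamma})$.

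For the higher moments we use a dyadic decomposition, as is classical for the range of a random walk \cite{LG86}. Split $w_n$ into two halves, as equal as possible, and iterate down to single letters. Then $X(w_n)$ is the sum of the values of $X$ on the letters and of the defects of additivity of all the splittings. At depth $d$, where $2^d<n$, there are at most $2^d$ defects, and they are independent. By Proposition \ref{prop:glue} and the Marcinkiewicz--Zygmund inequality, their centered sum has $L^p$ norm at most $C2^{d/2}(n/2^d)^{1/2-\gamma}$. The centered sum over the letters has norm at most $C\sqrt n$. Summing over $d$ gives $\|X(w_n)-\mu n\|_p\le C\sqrt n$.

By independence, Proposition \ref{prop:glue} and the Cauchy--Schwarz inequality, the vectors $\E[(X(w_n)-\mu n)S_n]$ are almost additive in the above sense, with $\rho=1-\gamma$. So they equal $n\Sigma\theta+O(n^{1-\gamma})$ for some $\theta\in\R^2$, which gives the bound on $\E[Y(w_n)S_n]$. The same argument applies to $\E Y(w_n)^2$.
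\end{proof}

Thus $Y$ is nearly uncorrelated with $S$. The local limit theorem turns this into the stronger statement that $Y$ remains nearly centered given $S$. We set $\eta=\gamma/10$.

\begin{lem}\label{lem:projection}
We have $\big\|\E[Y(w_k)\mid S_k]\big\|_2\le Ck^{1/2-\eta}$.
\end{lem}

\begin{proof}
We may assume that $k$ is large. Cut $w_k$ into $q=\lceil k^{2\gamma/3}\rceil$ factors whose lengths differ by at most one, and let $Y'$ be the sum of the values of $Y$ on these factors. By Proposition \ref{prop:glue}, $\|Y(w_k)-Y'\|_2\le Cqk^{1/2-\gamma}\le Ck^{1/2-\gamma/3}$.

Let $x$ be a possible value of $S_k$. A factor of length $j$ contributes $\E[Y(w_j)\,p_{k-j}(x-S_j)]$ to $\E[Y';S_k=x]$. Apply Theorem \ref{thm:llt} and expand $\varphi$ to first order around $x/\sqrt{k-j}$. The function $\varphi$ and its first two derivatives are bounded, so this contribution is at most, in absolute value,
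\[
\frac Ck\left(|\E Y(w_j)|+\frac{|\E[Y(w_j)S_j]|}{\sqrt k}+\frac{\E[|Y(w_j)||S_j|^2]}k+\frac{\E|Y(w_j)|}{\sqrt k}\right)\le\frac Ck\left(k^{1/2-\gamma}+\frac{j^{3/2}}k+\sqrt{\frac jk}\right).
\]
Since $j\le2k/q$, summing over the factors gives
\[
|\E[Y';S_k=x]|\le\frac Ck\big(qk^{1/2-\gamma}+k^{1/2}q^{-1/2}+q^{1/2}\big)\le\frac Ck\,k^{1/2-\gamma/3}.
\]
We sum this bound over the $O(k\log^2k)$ points with $|x|\le\sqrt k\log k$. The other points contribute $O(1)$ in total, because $\|Y'\|_2\le C\sqrt k$ and $\P(|S_k|>\sqrt k\log k)$ decays faster than any power of $k$.

Hence $\bar Y=\E[Y(w_k)\mid S_k]$ satisfies $\|\bar Y\|_1\le Ck^{1/2-\gamma/3}\log^2k$. We also have $\|\bar Y\|_4\le C\sqrt k$. The inequality $\|\bar Y\|_2\le\|\bar Y\|_1^{1/3}\|\bar Y\|_4^{2/3}$ concludes the proof.
\end{proof}

\subsection{Conditioning the walk}

Let $m=\lceil n^{\gamma/20}\rceil$, $k=n/m$ and $t_i=\lfloor ik\rfloor$ for $0\le i\le m$. For $0\le t\le n$, let $i(t)$ be the largest $i$ with $t_i\le t$. The $j$-th \emph{block} is the word $w_{t_{j-1},t_j}$. Let $Y_j$ be the value of $Y$ on it, and $\bar Y_j=\E[Y_j\mid S_{t_j}-S_{t_{j-1}}]$.

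Set $R=m^{1/4}\sqrt k$. The $j$-th block is \emph{deep} if both coordinates of $S_{t_{j-1}}$ exceed $R$ in absolute value, and \emph{shallow} otherwise. Let $\cG$ be the $\sigma$-field generated by $(S_{t_i})_{0\le i\le m}$ and by the letters of the shallow blocks. Given $\cG$, the deep blocks are independent, and each is distributed as an i.i.d.\ word conditioned on its sum. Therefore
\[
M_i=\sum_{j\le i,\ j\text{ deep}}(Y_j-\bar Y_j)
\]
is, given $\cG$, a sum of independent centered variables. Let $V_i=\Var(M_i\mid\cG)$.

\begin{lem}\label{lem:blocks}
Under $\P$:
\begin{itemize}
\item[(i)] $\max_{t\le n}|Y(w_t)-M_{i(t)}|\prec\sqrt n\,m^{-1/8}$;
\item[(ii)] $\max_{i\le m}|V_i-\sigma^2t_i|\prec nm^{-1/4}$;
\item[(iii)] $\sum_{j\text{ deep}}\E[|Y_j-\bar Y_j|^p\mid\cG]\prec n^{p/2}m^{1-p/2}$ for every $p\ge3$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general} using Lemma \ref{lem:blocks}]
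Let $\cE_n'$ be the event that $S_n=0$ and that the walk lies in $\Z_+^2$ at all the times $t_i$ and throughout the shallow blocks. This event belongs to $\cG$ and contains $\cE_n$. On $\cE_n'\setminus\cE_n$, the walk moves by more than $R$ within some block. The largest displacement within a block is $\prec\sqrt k$, so $\P(\cE_n'\setminus\cE_n)$ decays faster than any power of $n$. As $\P(\cE_n)\ge n^{-A}$, so does the total variation distance between $\P_n$ and $\P_n':=\P(\,\cdot\mid\cE_n')$.

By (P1), $Y(w_n)\prec\sqrt n$ under both laws, so its moments under these laws also differ by less than any power of $n$. On $\cE_n$, the prefixes of $w_n$ have no closing leg, and hence
\begin{equation}\label{eq:prefix}
F(w_t)-\mu t=\theta\cdot S_t+Y(w_t)\quad(0\le t\le n),\qquad S_n=0.
\end{equation}
It is thus enough to study $S$ and $Y$ under $\P_n'$. Since $\cE_n'\in\cG$, the conditional laws given $\cG$ are the same under $\P_n'$ as under $\P$. By (P1), Lemma \ref{lem:blocks} holds under $\P_n'$. We take $\delta=\gamma/200$, so that $n^\eps m^{-1/8}=O(n^{-\delta})$ for $\eps$ small.

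Under $\P_n'$, the variable $M_m$ is centered, and its variance is the mean of $V_m$. Assertions (i) and (ii) of the lemma then give the estimates on the mean and the variance of $Y(w_n)$. By Rosenthal's inequality, applied given $\cG$, all the moments of $M_m/\sqrt n$ are bounded, and so are those of $Y(w_n)/\sqrt n$. Their convergence will therefore follow from the convergence in distribution. If $\sigma=0$, the latter follows from the variance estimate.

Assume that $\sigma>0$. Outside a $\cG$-measurable event of probability $O(1/n)$, we have $|V_m/(\sigma^2n)-1|\le n^{-\delta}$, and the sum in (iii) for $p=3$ is at most $n^{3/2-\delta}$. By the Berry--Esseen theorem, applied given $\cG$, the law of $M_m/\sqrt n$ is at Kolmogorov distance $O(n^{-\delta})$ from $\cN(0,\sigma^2)$. Since $|Y(w_n)-M_m|\le n^{1/2-\delta}$ outside an event of probability $O(1/n)$, the same holds for $Y(w_n)/\sqrt n$. This proves assertion (i) of the theorem.

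For (ii), we apply given $\cG$ the invariance principle for triangular arrays of independent variables \cite{Pro56}, or Doob's inequality if $\sigma=0$. By Lemma \ref{lem:blocks} (ii) and (iii), the conditional law of $(M_{i(nt)}/\sqrt n)_{0\le t\le1}$ converges in probability to the law of $\sigma B$. On the other hand, $(S_{\lfloor nt\rfloor}/\sqrt n)_{0\le t\le1}$ is at uniform distance $\prec m^{-1/2}$ from a $\cG$-measurable process. The two processes thus converge jointly, to independent limits. We conclude by Lemma \ref{lem:blocks} (i) and \eqref{eq:prefix}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Our choice of $m$ ensures that $mn^{-\gamma}$ and $k^{-\eta}$ are $O(1/m)$. By Lemma \ref{lem:moments}, $Y_j$ and $\bar Y_j$ are $\prec\sqrt k$, which gives (iii).

Let $N_{\mathrm{sh}}$ be the number of shallow blocks. Consider one coordinate of the walk, observed at the times $t_i$. By \eqref{eq:walk}, from any starting index and position, its expected number of visits to $[-R,R]$ is at most $1+C\sum_{i\le m}m^{1/4}i^{-1/2}\le Cm^{3/4}$. By the Markov property, the $p$-th moment of this number of visits is at most $p!\,(Cm^{3/4})^p$. Hence $N_{\mathrm{sh}}\prec m^{3/4}$.

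We now prove (i). By Proposition \ref{prop:glue} and Lemma \ref{lem:moments},
\[
\max_{t\le n}\Big|Y(w_t)-\sum_{j\le i(t)}Y_j\Big|\prec mn^{1/2-\gamma}+\sqrt k\prec\sqrt n\,m^{-1/2}.
\]
Moreover
\[
\sum_{j\le i}Y_j-M_i=\sum_{j\le i}\bar Y_j+\sum_{j\le i,\ j\text{ shallow}}(Y_j-\bar Y_j).
\]
The variables $\bar Y_j$ are independent, with means $O(k^{1/2-\gamma})$. By the Doob and Rosenthal inequalities, used with a large exponent, and by Lemma \ref{lem:projection},
\[
\max_i\Big|\sum_{j\le i}\bar Y_j\Big|\prec mk^{1/2-\gamma}+\sqrt m\,k^{1/2-\eta}+\sqrt k\prec\sqrt n\,m^{-1/2}.
\]
Whether a block is shallow is determined by the previous blocks, so the sum over the shallow blocks is a martingale. Its quadratic variation is at most $N_{\mathrm{sh}}\max_j(Y_j-\bar Y_j)^2\prec m^{3/4}k$. By the Burkholder--Davis--Gundy inequality, its maximum is $\prec\sqrt n\,m^{-1/8}$. This proves (i).

For (ii), let $\xi_j$ be the conditional variance of $Y_j$ given $S_{t_j}-S_{t_{j-1}}$, so that $V_i$ is the sum of the $\xi_j$ over the deep blocks $j\le i$. The $\xi_j$ are independent and $\prec k$. By Lemmas \ref{lem:moments} and \ref{lem:projection},
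\[
\E\xi_j=\E Y_j^2-\E\bar Y_j^2=\sigma^2(t_j-t_{j-1})+O(k^{1-\eta}).
\]
Therefore $\max_i|\sum_{j\le i}\xi_j-\sigma^2t_i|\prec nk^{-\eta}+k\sqrt m\prec nm^{-1/2}$. The shallow blocks contribute at most $N_{\mathrm{sh}}\max_j\xi_j\prec nm^{-1/4}$.
\end{proof}

\section{Applications and extensions}\label{sec:appli}

\subsection{Graph parameters of decorated maps}

\begin{lem}\label{lem:regular}
In both models, $\Delta(G(w_n))\prec1$, and the functional $F(\Gamma)=f(G(\Gamma))$ is regular for every admissible $f$.
\end{lem}

\begin{proof}
Consider model (T). The unmatched letters $(0,1)$ create leaves. The other vertices of $G(w_n)$ are the classes of times for the relation $s\sim t\iff S^1_s=S_t^1=\min_{[s,t]}S^1$, and a class of $j$ times has degree at most $j+1$. At each time of a class, the next letter is $(-1,0)$ with probability $1/4$, and the class then ends. So the number of later times equivalent to a given time has a geometric tail.

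In model (B), let $e_t$ be the edge built by $a_t$. If $a_{t+1}=(1,-1)$, no later edge has the same head as $e_t$. If $a_{t+1}=(-i,j)$ with $i\ge1$, the tail of $e_t$ leaves the east boundary, so no later edge has the same tail. Existing vertices are never identified, so the successive times at which the new edge has the same head as $e_s$ are stopping times, and likewise for the tail. The numbers of such times therefore have geometric tails.

In both models, a union bound gives $\Delta(G(w_n))\prec1$. Now let $\Gamma$ be a sub-assembly of $\Gamma(w_n)$. We have $\Delta(G(\Gamma))\le\Delta(G(w_n))$ and $|G(\Gamma)|\le C\sum_{t\le n}(1+|a_t|)$. Deleting a link performs at most two splittings of a vertex into two. Before and after a splitting, delete all the edges at the vertices concerned. The two resulting graphs differ by one isolated vertex. By additivity and \eqref{eq:adm}, the change of $F$ is at most a constant times a power of $\Delta(G(w_n))+\log\big(2+\sum_{t\le n}(1+|a_t|)\big)$. Finally, $|f(G_a)|\le C(1+|a|)$ and $\max_{t\le n}|a_t|\prec1$. Hence $D(w_n)\prec1$.
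\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps} (i), (ii) and of Theorem \ref{thm:process}]
We saw in Section \ref{sec:background} that $\P(\cE_N)$ is polynomially large in both models. Under $\P_N$, we have $f(\cM_n)=F(w_N)$ in model (T). In model (B), $f(\cM_n)-F(w_N)\prec1$ by \eqref{eq:adm}, Lemma \ref{lem:regular} and (P1). It remains to apply Theorem \ref{thm:general} with $N$ in place of $n$. Admissible parameters form a vector space on which $\mu_f$ is linear, so the joint convergence follows by the Cram\'er--Wold device.
\end{proof}

\subsection{Positivity of the variance}

\begin{prop}\label{prop:positive}
In the setting of Theorem \ref{thm:general}, assume that there are two excursions $x,x'$ of the same length and $c_0>0$ such that $F(uxv)\ge F(ux'v)+c_0$ whenever $uv$ is a nonempty excursion. Then $\sigma>0$.
\end{prop}

\begin{proof}
Cut $w_n$ into consecutive windows of length $|x|$, and let $\mathcal J$ be the set of windows equal to $x$ or to $x'$. Under $\P$, we have $|\mathcal J|\ge cn$ outside an exponentially small event, and this remains true under $\P_n$.

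Exchanging $x$ and $x'$ in a window preserves $\cE_n$. So, under $\P_n$ and given $\mathcal J$ and the other letters, the windows of $\mathcal J$ are independent, and each equals $x$ with some fixed probability $p\in(0,1)$. The conditional covariance of $F(w_n)$ with each of the corresponding indicators is at least $p(1-p)c_0$. By Bessel's inequality, the conditional variance of $F(w_n)$ is at least $|\mathcal J|\,p(1-p)c_0^2$. The variance of $F(w_n)$ is thus at least of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps} (iii)]
Let $P(m_1,\dots,m_r)$ be a path with $r$ edges, in which the $i$-th edge is replaced by $m_i$ parallel edges. In each model it is coded by an excursion whose length depends only on $m_1+\dots+m_r$. In model (T), inserting this excursion in a word attaches $P$ by its first vertex to the current vertex. In model (B), it adds $P$ and one more edge in parallel with the active edge. We apply Proposition \ref{prop:positive} to the following pairs, which work in both models.

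For the vertices of degree $k\ge2$, compare $P(1,k-1,k+3,1)$ with $P(1,k+1,k+1,1)$. The first has one inner vertex of degree $k$, the second has none, and the ends have the same degrees.

For the independence and matching numbers, compare $P(1,1,1,1)$ with $P(2,2)$. These parameters ignore multiplicities, and both increase by exactly one when an edge is subdivided twice.

For $\log\tau$, compare $P(2,2,2)$ with $P(1,5)$. They have respectively $8$ and $5$ spanning trees, and $12$ and $6$ spanning forests with two components separating their ends. The number of spanning trees of the whole graph is a linear combination of these two numbers, with nonnegative coefficients that do not depend on $P$. The ratio is therefore at least $8/5$.

For $\log Z_{q,\beta}$, compare $P(1,1)$ with $P(2)$. If the two ends have the same colour, their weights are $e^{2\beta}+q-1$ and $e^{2\beta}$. Otherwise they are $2e^\beta+q-2$ and $1$. Both ratios are larger than one.
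\end{proof}

\subsection{Baxter permutations}

Baxter permutations of size $n$ are in bijection with plane bipolar orientations with $n$ edges \cite{BBF10}, and hence with the excursions $a_1\cdots a_{n+1}$ of model (B). We use the following consequence of the description of this bijection by coalescent walks \cite[Section 2]{BM22}: for $1\le i<j\le n$, the relative order of $\omega(i)$ and $\omega(j)$ is a function of the word $a_{i+1}\cdots a_j$ alone.

\begin{proof}[Proof of Theorem \ref{thm:baxter}]
Let $k\ge2$ be the size of $\pi$. The pattern at the positions $i,\dots,i+k-1$ is a function $\Phi(a_{i+1}\cdots a_{i+k-1})$. Let $F(\Gamma)$ be the number of sequences of $k-1$ distinct tiles, each linked by its exit to the entrance of the next one, whose word has image $\pi$ under $\Phi$. This functional is regular, since $D\le k$. It differs from $\mathrm{occ}(\pi,\omega_n)$ by at most $2$ on the excursion coding $\omega_n$. Theorem \ref{thm:general} thus gives everything except the positivity of the variance.

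Let $o$ be the letter $(0,0)$ and $\pi_0=\Phi(o^{k-1})$. If $\pi\ne\pi_0$, let $y$ be the excursion coding $\pi$. If $\pi=\pi_0$, let $y$ be the excursion coding another Baxter permutation of size $k$. Set $x=o^ky\,o^k$ and $x'=o^{|x|}$. Every factor of length $k-1$ of $uxv$ that meets $y$ is contained in $x$. So $F(uxv)-F(ux'v)$ does not depend on $u$ and $v$. It is positive in the first case and negative in the second, and Proposition \ref{prop:positive} applies.
\end{proof}

\subsection{Other models}

The tiles of model (B) can be used with any centered law $\nu$ on the same letters that satisfies our standing assumptions. Such a law charges $(1,-1)$ and some letter $(-i,j)$ with $i\ge1$, and the proof of Lemma \ref{lem:regular} uses nothing else about the weights. Assertions (i) and (ii) of Theorem \ref{thm:maps} therefore hold for the corresponding face-weighted bipolar orientations, along all the sizes for which $\P(\cE_N)$ is polynomially large. For the asymptotics of this probability, in particular for bipolar $d$-angulations, see \cite{BFR20}.

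\paragraph*{Conjecture.} We expect Theorem \ref{thm:maps} (i) and (ii) to hold for the critical Fortuin--Kasteleyn maps of \cite{She16} with parameter $0<q<4$. These maps are also coded by a walk in the quadrant, but its steps are not independent. Our proof does not cover them, since both the renewal structure of Section \ref{sec:glue} and the resampling of blocks in Section \ref{sec:cond} rely on independence.

\end{document}
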